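# Optimal Approximations of the Restrained Core with Additive Utilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study elections in which voters have additive utilities and the committee is subject to arbitrary constraints. The restrained core of Mavrov, Munagala and Shen adapts core stability to this setting. Its best approximation factor was known to lie between $16/15$ and $e$, and the upper bound comes from an intractable optimization problem. We give a polynomial-time rule in which voters earn virtual money and deliberately save most of it. For downward-closed constraints and coalitions of at most a $\gamma$ fraction of the voters, it attains factors arbitrarily close to $1/(1-e^{\gamma-1})$. We prove that this is optimal for every $\gamma$, unless P = NP. As $\gamma\to0$, the rule is optimal regardless of running time: the best factor is $e/(e-1)$ for downward-closed constraints and $2$ for arbitrary ones. For arbitrary constraints and coalitions of all sizes, we narrow the gap to $[2,\,12/5]$. The guarantees allow a constant additive term, and the lower bounds hold for every such term, even with approval ballots.

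## 1 Introduction

We study the choice of at most $k$ candidates when only the sets in a given family $\mathcal F$ may be chosen. Such a family can express quotas, conflicts between candidates, or logical dependencies between decisions [5, 6]. Each voter has additive utilities over the candidates. We look for outcomes that are *stable*: no group of voters should be able to use its share of the seats to make all its members much better off.

### The Core under Feasibility Constraints

Without constraints, stability is captured by the core [1]. The core was recently shown to be nonempty for approval ballots [2], and nonempty up to one candidate for additive utilities [10]. With constraints, the usual definition cannot be approximated within any constant, because a small group may claim the whole of a scarce quota [6].

Mavrov, Munagala and Shen [6] therefore introduced the *restrained core*. When a coalition deviates, the remaining voters first use their seats to keep a part of the current outcome. The coalition must then complete this part to a feasible committee. They proved that maximizing a smoothed Nash welfare (see also [4]) gives an $e$-approximation for arbitrary constraints, even for XOS utilities. They also showed that no factor below $16/15$ is possible, already for approval ballots and one packing constraint. For matroids, they obtained the factor $2$ by local search.

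This leaves two questions. What is the right factor for arbitrary constraints? And what can be guaranteed in polynomial time beyond matroids? To our knowledge, the bounds of [6] for arbitrary constraints have not been improved.

### Small Coalitions versus Large Coalitions

Satisfying the coalition of all voters can be as hard as finding a large independent set, so no efficient rule protects against it [6]. We show that the difficulty depends smoothly on the size of the coalition. The table lists the optimal factors for coalitions of at most $\gamma n$ voters.

| Constraints | Coalitions | Running time | Optimal factor | Theorems |
|---|---|---|---|---|
| downward closed | any $\gamma<1$ | polynomial | $1/(1-e^{\gamma-1})$, if P ≠ NP | 1, 4 |
| downward closed | $\gamma\to0$ | any | $e/(e-1)$ | 1, 3 |
| arbitrary | $\gamma\to0$ | any | $2$ | 1, 2 |
| arbitrary | all | any | between $2$ and $12/5$ | 2, 5 |

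The first three rows are exact, and a single rule attains all of them. The last row improves both ends of the interval $[16/15,e]$, but does not close it.

Two qualifications apply to the comparison with [6]. Our upper bounds are for additive utilities, and the constant added to a voter's utility may exceed the $1$ used there. Our lower bounds do not concern a single packing constraint.

### Algorithms Based on Saving Virtual Money

Our rule builds on PropRank, proposed by Skowron [9]. As in Phragmén's rule [3], voters earn money over time and use it to buy candidates. The key idea of PropRank is that a voter offers only a part of her balance for a candidate, and keeps the rest for better purchases. The part depends on her utility and on a scaling factor, which in [9] never exceeds the largest utility of a candidate. The analysis uses a quadratic potential that goes back to [8]. Under general constraints, it guarantees cohesive groups about a $(1-\gamma)/2$ fraction of their entitlement. Masařík, Pierczyński and Skowron [5] also study Phragmén's rule under general constraints. These guarantees concern groups that agree on their candidates, and do not cover deviations in the sense of the core.

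We keep the spending caps of PropRank, but set the scaling factor above every utility. A voter's balance then changes slowly and acts as her personal price for utility. We also weight the potential by the utility that each voter is still missing. This lets us treat coalitions whose members want different candidates, and test a coalition against every prefix of the purchase order. The constant $e/(e-1)$ then arises much as it does for greedy submodular maximization [7].

## 2 The Model

An *election* consists of a set $N$ of $n$ voters, a set $C$ of candidates, utilities $u_i(c)\in[0,1]$, an integer $k$, and feasibility constraints $\mathcal F$. We write $u_i(W)=\sum_{c\in W}u_i(c)$. In an *approval election* all utilities are $0$ or $1$. There, $N_c$ denotes the set of voters who approve $c$, and $w(W)=\sum_{c\in W}|N_c|$.

### 2.1 Feasibility Constraints

The constraints $\mathcal F$ are a nonempty family of subsets of $C$, each of size at most $k$. Its members are called *feasible sets* or *outcomes*. A set is *extendable* if it is contained in a feasible set. The constraints are *downward closed* if every extendable set is feasible.

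Algorithms access $\mathcal F$ by testing whether a set is extendable. For downward-closed constraints this is simply a feasibility test.

### 2.2 The Restrained Core

A *coalition* is a nonempty set $S\subseteq N$. Its endowment is $k_S=\lfloor k|S|/n\rfloor$.

**Definition 1 (Restrained core [6]).** Let $W$ be an outcome, and let $\rho,\Delta\ge1$. A set $T\subseteq W$ is a *reply* to a coalition $S$ if $|T|\le k-k_S$ and $T$ can be made feasible by adding at most $k_S$ candidates. The coalition $(\rho,\Delta)$-*blocks* $W$ if for every reply $T$ there is a set $X$ with $|X|\le k_S$ and $T\cup X\in\mathcal F$ such that
$$u_i(T\cup X)\ \ge\ \rho\,\big(u_i(W)+\Delta\big)\qquad\text{for all } i\in S .$$
An outcome is in the $(\rho,\Delta)$-*restrained core* if no coalition $(\rho,\Delta)$-blocks it. ⌟

The definition in [6] has $\Delta=1$. Call a factor $\rho$ *attainable* against a class of coalitions if, for some constant $\Delta$, every election has an outcome that no such coalition $(\rho,\Delta)$-blocks. The *optimal factor* is the infimum of the attainable ones.

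We will use two observations.

1. A set $T\subseteq W$ with $|T|\le k-k_S$ is a reply whenever $|W\setminus T|\le k_S$. It is also a reply whenever $\mathcal F$ is downward closed. In particular, a reply always exists.
2. If $S$ blocks $W$, then $u_i(X\setminus T)\ge\rho\Delta$ for $i\in S$. Hence $k_S\ge\rho\Delta$.

## 3 The Thrifty Rule

We first define the rule, and then analyze its purchases from the viewpoint of a fixed coalition.

### 3.1 General Scheme

The rule has a parameter $\lambda\ge1$. It starts with $W=\emptyset$. Each voter $i$ has a balance $b_i$, which starts at zero and grows by one dollar per unit of time. A candidate $c\notin W$ is *available* if $W\cup\{c\}$ is extendable. Voter $i$ offers for $c$ the amount
$$x_i(c)=\frac{2\,b_i\,u_i(c)}{u_i(c)+\lambda}\ \le\ b_i .$$
This is the cap of PropRank [9] for $\kappa=1$, with the scaling factor fixed at $\lambda$.

As soon as the offers for an available candidate add up to one dollar, the candidate joins $W$ and the voters pay their offers. Ties are broken arbitrarily, one purchase at a time. Buying stops when no available candidate has positive utility for any voter. The rule then adds available candidates until none is left. The result is a maximal extendable set, so it is feasible.

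There are at most $k$ purchases, and the time of each is found by solving one linear equation per available candidate. The rule therefore runs in polynomial time for rational input.

Offers grow continuously. A purchase can only lower the offers and shrink the set of available candidates. Thus, at every moment,
$$\sum_{i\in N}x_i(c)\le1\qquad\text{for every available candidate } c. \tag{1}$$

### 3.2 Stability of the Thrifty Rule

Let $a_1,a_2,\dots$ be the purchased candidates, in order. *Round* $j$ is the period that ends with the purchase of $a_j$. We write $\eta=\lambda/(\lambda+1)$.

The strategy of the proof is as follows. If a coalition blocks the outcome, then in each of the early rounds a few available candidates offer large gains to all its members. By (1), their balances must then be low, so they have been buying utility cheaply. The next lemma makes this precise.

**Lemma 1.** *Let $S$ be a coalition and $h\ge1$. Suppose that purchase number $\ell+1$ takes place, at time $\tau$. For each $i\in S$, let $D_i^1\ge\dots\ge D_i^{\ell+1}>0$. Suppose that in each round $j\le\ell+1$ there is a set $Y_j$ of at most $h$ available candidates with $u_i(Y_j)\ge D_i^j$ for all $i\in S$. Then*
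$$\frac1{|S|}\sum_{i\in S}\left(\sum_{j=1}^{\ell}\frac{u_i(a_j)}{D_i^j}+\frac{\lambda}{D_i^{\ell+1}}\right)\ \ge\ \eta\cdot\frac{|S|\,\tau}{h}.$$

*Proof.* Let $\mu=\eta|S|/h$, and let $D_i$ denote $D_i^j$ during round $j$. For $i\in S$ define the potential
$$\psi_i=2\mu b_i-\frac{\mu^2b_i^2D_i}{\lambda}.$$
Initially $\psi_i=0$. Maximizing over $b_i$ shows that $\psi_i\le\lambda/D_i$ at all times.

First consider the time between purchases. Since $u_i(c)\le1$, we have $b_iu_i(c)\le\frac{\lambda+1}{2}\,x_i(c)$. By (1), in round $j$,
$$\sum_{i\in S}b_iD_i\ \le\ \sum_{c\in Y_j}\sum_{i\in S}b_iu_i(c)\ \le\ \frac{h(\lambda+1)}2 .$$
The sum of the potentials therefore grows at the rate
$$2\mu|S|-\frac{2\mu^2}{\lambda}\sum_{i\in S}b_iD_i\ \ge\ 2\mu|S|-\frac{\mu^2h}{\eta}\ =\ \frac{\eta|S|^2}{h}.$$

Next consider the purchase of $a_j$. Let $u=u_i(a_j)$, and let $x$ be the payment of voter $i$. If $u=0$, her balance does not change. If $u>0$, the formula for the offers gives $2b_i-x=\lambda x/u$, and so
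$$b_i^2-(b_i-x)^2=\frac{\lambda x^2}{u}.$$
The payment thus lowers $\psi_i$ by
$$2\mu x-\frac{\mu^2x^2D_i^j}{u}\ \le\ \frac{u}{D_i^j},$$
where we used the inequality of arithmetic and geometric means. Replacing $D_i^j$ by $D_i^{j+1}$ afterwards cannot lower $\psi_i$.

Hence, just before purchase $\ell+1$,
$$\sum_{i\in S}\frac{\lambda}{D_i^{\ell+1}}\ \ge\ \sum_{i\in S}\psi_i\ \ge\ \frac{\eta|S|^2\tau}{h}-\sum_{i\in S}\sum_{j=1}^{\ell}\frac{u_i(a_j)}{D_i^j}.$$
Rearranging gives the claim. ∎

We can now state the main guarantee.

**Theorem 1.** *Let $W$ be returned by the Thrifty rule, and let $\gamma<1$. No coalition of at most $\gamma n$ voters $(\rho,\lambda)$-blocks $W$, where*

*(a) $\rho=\dfrac1{1-e^{-\eta(1-\gamma)}}$ if the constraints are downward closed;*

*(b) $\rho=1+\dfrac1{\eta(1-\gamma)}$ for arbitrary constraints.*

*Proof.* Suppose that $S$ blocks $W$ and $|S|\le\gamma n$. Let $h=k_S\ge1$ and $\ell=k-h$. Let $T_j$ consist of the first $j$ candidates added to $W$, or of all of $W$ if $|W|<j$.

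The set $T_\ell$ is a reply. Let $X$ be the coalition's answer to it. Some candidate in $X\setminus T_\ell$ has positive utility, and it is available as long as the current set is contained in $T_\ell$. The rule therefore makes at least $\ell+1$ purchases.

Let $\tau$ be the time of purchase $\ell+1$. Each purchase costs one dollar, so $n\tau>k-h$. Using $h\le k|S|/n\le\gamma k$, we get
$$\frac{|S|\tau}{h}\ >\ \frac{|S|}{nh}\,(k-h)\ \ge\ \frac{k-h}{k}\ \ge\ 1-\gamma .$$
Thus the right-hand side in Lemma 1 is strictly larger than $\eta(1-\gamma)$. In each part we choose the numbers $D_i^j$ so that every voter's term on the left-hand side is at most $\eta(1-\gamma)$, which is a contradiction.

(a) Let $V_i=\rho(u_i(W)+\lambda)$ and $D_i^j=V_i-u_i(T_{j-1})$. For each $j\le\ell+1$, the prefix $T_{j-1}$ is a reply. Let $X_j$ be the answer to it, and let $Y_j=X_j\setminus T_{j-1}$. These candidates are available in round $j$, and $u_i(Y_j)\ge D_i^j$, so the lemma applies.

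We have $D_i^{j+1}=D_i^j-u_i(a_j)$ and $D_i^{\ell+1}-\lambda\ge V_i(1-1/\rho)>0$. Applying $z\le-\ln(1-z)$ to each summand, the term of voter $i$ is at most
$$\sum_{j=1}^{\ell}\ln\frac{D_i^j}{D_i^{j+1}}+\ln\frac{D_i^{\ell+1}}{D_i^{\ell+1}-\lambda}
=\ln\frac{V_i}{D_i^{\ell+1}-\lambda}\ \le\ \ln\frac{\rho}{\rho-1}=\eta(1-\gamma).$$

(b) For all $j\le \ell+1$, take $Y_j=X\setminus T_\ell$ and $D_i^j=(\rho-1)(u_i(W)+\lambda)$. The candidates in $Y_j$ are available in round $j$, and
$$u_i(Y_j)\ge\rho(u_i(W)+\lambda)-u_i(W)\ge D_i^j .$$
The term of voter $i$ is at most $(u_i(W)+\lambda)/D_i^1=1/(\rho-1)=\eta(1-\gamma)$. ∎

The rule does not depend on $\gamma$, so one outcome meets these bounds for all $\gamma$ at once. By concavity, $1-e^{-\eta z}\ge\eta(1-e^{-z})$ for $z\ge0$. Taking $\lambda=\lceil1/\varepsilon\rceil$ gives the following.

**Corollary 1.** *For every $\varepsilon>0$, the factors $(1+\varepsilon)/(1-e^{\gamma-1})$ for downward-closed constraints and $(1+\varepsilon)\big(1+\frac1{1-\gamma}\big)$ for arbitrary constraints are attainable in polynomial time, with $\Delta=\lceil1/\varepsilon\rceil$.*

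For large $\lambda$, the factor in Theorem 1(a) is below $e$ for every minority coalition. For $\lambda=1$, which is exactly the notion of [6], it is below $e$ whenever $\gamma\le0.08$.

## 4 Lower Bounds

All our constructions are approval elections in which the constraints limit the total support $w(W)$. The blocking coalition will resemble a random sample of the electorate. The other voters then cannot keep much utility for themselves without also keeping some for the coalition.

### 4.1 Finding a Blocking Coalition

**Lemma 2.** *Fix a rational $\gamma\in(0,1)$, numbers $\rho,\Delta\ge1$, and $\zeta>0$. There are positive integers $q,n,k_0$, with $\gamma n$ an integer, such that the following holds whenever $k\ge k_0$ and $\gamma k$ is an integer.*

*Let $W$ be a set of at most $k$ candidates in an approval election with $n$ voters. Assume that $w(W)\le qk$ and that $|N_c|\le(\rho+\zeta)q$ for all $c\in W$. Then there is a coalition $S$ of size $\gamma n$ with the following property. For every $T\subseteq W$ there are sets $B_1,\dots,B_{\gamma k}\subseteq S$, each of size at most*
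$$\frac{\rho\,w(W)-w(T)}{k}+\zeta q ,$$
*such that every $i\in S$ belongs to at least $\rho(u_i(W)+\Delta)-u_i(T)$ of them.*

*Proof.* Let $Q=(\rho+\zeta)q$ and $H=2\rho q/\gamma$. Choose $q$, then $n$, then $k_0$, large enough that $n-H\ge\gamma n$, that $\gamma k_0\ge2(\rho\Delta+1)$, and that each of
$$\frac{\rho\sqrt Q}{\gamma}+1,\qquad\frac{\rho qH}{n-H},\qquad\frac{n(\rho\Delta+1)}{\gamma k_0} \tag{2}$$
is at most $\zeta q/3$.

Call a voter *light* if $u_i(W)\le\gamma k/(2\rho)$. Since $w(W)\le qk$, at most $H$ voters are not light. Draw $S$ uniformly among the sets of $\gamma n$ light voters. Each light voter is drawn with the same probability $\pi\le\gamma n/(n-H)$.

For $c\in W$, the variable $Z_c=|N_c\cap S|$ is hypergeometric. Its mean is at most $\pi|N_c|$, and its variance is at most $Q$. Hence the expectation of $\max(0,Z_c-\pi|N_c|)$ is at most $\sqrt Q$. We fix $S$ so that
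$$\sum_{c\in W}\max(0,\,Z_c-\pi|N_c|)\le k\sqrt Q .$$

Now let $T\subseteq W$. For $i\in S$, let $d_i=\lceil\rho(u_i(W)+\Delta)-u_i(T)\rceil$. As $i$ is light, $d_i\le\gamma k$. The coefficients $\rho-\mathbf 1[c\in T]$ lie in $[0,\rho]$, so
$$\sum_{i\in S}d_i\ \le\ \sum_{c\in W}\big(\rho-\mathbf 1[c\in T]\big)Z_c+n(\rho\Delta+1)
\ \le\ \pi\big(\rho w(W)-w(T)\big)+\rho k\sqrt Q+n(\rho\Delta+1).$$

Write a list in which each voter $i\in S$ appears $d_i$ times in a row, and deal its entries cyclically to $B_1,\dots,B_{\gamma k}$. No set receives a voter twice, and each receives at most $\sum_i d_i/(\gamma k)+1$ voters. We have $\pi/\gamma\le1+H/(n-H)$ and $\rho w(W)-w(T)\le\rho qk$. So this size exceeds $(\rho w(W)-w(T))/k$ by at most the sum of the three quantities in (2). ∎

### 4.2 Committees of Fixed Size

If the constraints are not downward closed, the other voters may be obliged to keep as many candidates as they can. The simplest such constraint already forces the factor $2$.

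**Theorem 2.** *Let $\gamma\in(0,1)$ be rational, let $1\le\rho<2-\gamma$, and let $\Delta\ge1$. There is an approval election, with $\mathcal F$ consisting of all $k$-element sets, in which every outcome is $(\rho,\Delta)$-blocked by a coalition of $\gamma n$ voters.*

*Proof.* Apply Lemma 2 with $\zeta=2-\gamma-\rho$. For each set of at most $q$ voters, create $2k$ candidates approved by exactly these voters. Every outcome $W$ has $w(W)\le qk$. Let $S$ be the coalition given by the lemma.

A reply $T$ has exactly $k-\gamma k$ members, so
$$\rho w(W)-w(T)=(\rho-1)w(W)+w(W\setminus T)\le(\rho-1+\gamma)qk .$$
The sets $B_1,\dots,B_{\gamma k}$ therefore have size at most $q$. Let $X$ consist of $\gamma k$ distinct candidates outside $T$ with these sets of supporters. Then $T\cup X$ is feasible, and it gives each $i\in S$ utility at least $\rho(u_i(W)+\Delta)$. ∎

### 4.3 Downward-Closed Constraints

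One construction gives both the unconditional and the computational bound. Fix rationals $0<\delta\le\gamma<1$, and let
$$\beta=\frac1{1-\delta},\qquad\rho_\delta=\frac1{1-e^{-\beta(1-\gamma+\delta)}} .$$
Let $1\le\rho<\rho_\delta$ and $\Delta\ge1$. Choose a rational $\rho'\in(\rho,\rho_\delta)$. Take $q,n,k_0$ from Lemma 2 with $\zeta=\rho'-\rho$, and let $Q=\rho'q$. We increase $k_0$ so that $k_0>\beta$ and, for all $k\ge k_0$,
$$\rho'\Big(1-(1-\beta/k)^{(1-\gamma+\delta)k}\Big)\le1. \tag{3}$$
This is possible because the left-hand side tends to $\rho'/\rho_\delta<1$.

Let $G$ be a graph, and let $k\ge k_0$ be such that $\gamma k$ is an integer. The election $E(G,k)$ has $n$ voters. Its candidates are the triples $(B,l,v)$, where $B$ is a set of at most $Q$ voters, $l\in\{1,\dots,k\}$ is a *layer*, and $v$ is a vertex of $G$. The candidate $(B,l,v)$ is approved by exactly the voters in $B$.

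Call a set $R$ of candidates *modest* if every $R'\subseteq R$ satisfies
$$w(R')\le Qk\Big(1-(1-\beta/k)^{|R'|}\Big).$$
A set $W$ is feasible if there is a layer such that the part $I$ of $W$ in this layer and the rest $R=W\setminus I$ satisfy the following conditions.

1. The set $R$ is modest, and $|R|\le k-\gamma k$.
2. The members of $I$ have distinct, pairwise nonadjacent vertices, and $|I|\le\gamma k$.
3. Every member of $I$ has at most $Q-w(R)/k$ supporters.

Removing candidates preserves all three conditions, so the constraints are downward closed. Feasibility can be tested in polynomial time, since modesty only needs to be checked for the $j$ most supported members of $R$, for each $j$. As $n$ is a constant, the election has size polynomial in $k$ and in the size of $G$.

**Lemma 3.** *Suppose that $G$ has an independent set of size $\gamma k$. If an outcome $W$ of $E(G,k)$ has a decomposition as above with $|I|\le\delta k$, then it is $(\rho,\Delta)$-blocked by a coalition of $\gamma n$ voters.*

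*Proof.* We first show that $W$ is modest. Let $R'\subseteq R$ and $I'\subseteq I$, and let $y=|I'|/k\le\delta$. Then
$$1-y\ \ge\ e^{-y/(1-y)}\ \ge\ e^{-\beta y}\ \ge\ (1-\beta/k)^{|I'|}.$$
By condition 3, $w(I')\le y\,(Qk-w(R'))$. Since $R$ is modest,
$$Qk-w(R'\cup I')\ \ge\ (1-y)\big(Qk-w(R')\big)\ \ge\ Qk\,(1-\beta/k)^{|R'|+|I'|},$$
as required.

We have $|W|\le(1-\gamma+\delta)k$, so (3) gives $w(W)\le qk$. Let $S$ be the coalition from Lemma 2, and let $T$ be a reply. The set $T$ is modest, has at most $k-\gamma k$ members, and misses some layer $l$. The sets $B_1,\dots,B_{\gamma k}$ have size at most
$$\rho q-w(T)/k+\zeta q=Q-w(T)/k .$$
Take an independent set $\{v_1,\dots,v_{\gamma k}\}$ of $G$, and let $X=\{(B_j,l,v_j):1\le j\le\gamma k\}$. Then $T\cup X$ is feasible, with $T$ and $X$ in the roles of $R$ and $I$. It gives each $i\in S$ utility at least $\rho(u_i(W)+\Delta)$. ∎

**Theorem 3.** *Let $\gamma\in(0,1)$ be rational, let $1\le\rho<1/(1-e^{-1/(1-\gamma)})$, and let $\Delta\ge1$. There is an approval election with downward-closed constraints in which every outcome is $(\rho,\Delta)$-blocked by a coalition of $\gamma n$ voters.*

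*Proof.* Take $\delta=\gamma$, and let $G$ have $\gamma k$ vertices and no edges. By condition 2, Lemma 3 applies to every outcome. ∎

For the next theorem we use a result of Zuckerman [11]. For every $\varepsilon>0$, it is NP-hard to approximate the maximum clique, or equivalently the maximum independent set, of a $\nu$-vertex graph within the factor $\nu^{1-\varepsilon}$.

**Theorem 4.** *Let $\gamma\in(0,1)$ be rational, let $1\le\rho<1/(1-e^{\gamma-1})$, and let $\Delta\ge1$. Unless P = NP, no polynomial-time algorithm always finds an outcome that is not $(\rho,\Delta)$-blocked by any coalition of at most $\gamma n$ voters. This holds for approval elections with downward-closed constraints and a polynomial-time feasibility test.*

*Proof.* As $\delta\to0$, the number $\rho_\delta$ tends to $1/(1-e^{\gamma-1})$. Fix a rational $\delta\in(0,\gamma]$ with $\rho<\rho_\delta$. Fix also an integer $t\ge k_0$ such that $t/\gamma$ is an integer.

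Suppose that the algorithm exists. Given a graph $G_0$ with $\nu$ vertices, let $G$ consist of $t$ disjoint copies of $G_0$. For each $a\in\{1,\dots,\nu\}$, run the algorithm on $E(G,ta/\gamma)$ and compute a decomposition of its output. The part $I$ yields an independent set of $G$.

When $a$ is the independence number of $G_0$, the graph $G$ has an independent set of size $ta=\gamma k$. Lemma 3 then forces $|I|>\delta k=\delta ta/\gamma$. Some copy of $G_0$ contains more than $\delta a/\gamma$ of the corresponding vertices. Taking the best set found, we approximate the maximum independent set within the constant factor $\gamma/\delta$, so P = NP. ∎

The lower bounds extend to irrational $\gamma$ by using slightly smaller rationals. Together with Corollary 1, they determine three optimal factors.

**Corollary 2.** *Consider coalitions of at most $\gamma n$ voters, where $0<\gamma<1$. For downward-closed constraints, the optimal factor attainable in polynomial time is $1/(1-e^{\gamma-1})$, unless P = NP. Without restrictions on running time, the optimal factor tends, as $\gamma\to0$, to $e/(e-1)$ for downward-closed constraints and to $2$ for arbitrary constraints.*

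## 5 Nash Welfare with a Reserve for Coalitions of All Sizes

By Theorem 4, a constant factor for all coalitions cannot be achieved efficiently, unless P = NP. Saving is nevertheless useful here too. We modify the rule of [6] so that it optimizes over only five sixths of the seats. Let $K=\lceil5k/6\rceil$, and let $R$ maximize
$$\Phi(R)=\sum_{i\in N}\ln\big(1+u_i(R)\big)$$
among the extendable sets of size at most $K$. The rule returns any feasible $W\supseteq R$.

We need two estimates for random subsets. The first follows from a standard size-biasing argument. The second is the type of estimate behind the factor $e$ in [6].

**Lemma 4.** *Consider a finite set of items with weights in $[0,1]$ and total weight $U$. Let $\xi$ be the weight of a uniformly random subset of a fixed size, which contains a fraction $p$ of the items. Then:*

*(a) $\mathbb E\ln(b+\xi)\ge\ln(b-1+pU)$ for all $b\ge1$ with $b-1+pU>0$;*

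*(b) $\mathbb E\ln(1+\xi)\ge\ln(1+U)+\ln p$ if $p>0$.*

*Proof.* (a) By continuity we may assume $b>1$. The case $p=0$ is trivial. Otherwise, we can condition on a given item being drawn by swapping it, when it is absent, for a random member of the subset. This raises the weight by at most $1$. Summing over the items gives
$$\mathbb E\frac{\xi}{b-1+\xi}\ \ge\ pU\cdot\mathbb E\frac1{b+\xi}.$$
Hence
$$1=\mathbb E\frac{b-1+\xi}{b-1+\xi}\ \ge\ (b-1+pU)\,\mathbb E\frac1{b+\xi},$$
and Jensen's inequality gives the claim.

(b) Deleting an item of weight $z$ from a set of weight $V>0$ lowers $\ln(1+V)$ by at most $z/(1+V-z)\le z/V$. Deleting a random item from a set of $l$ items thus loses at most $1/l$ in expectation. Going from $m$ items to $pm$ items loses at most $\sum_{l=pm+1}^{m}1/l\le\ln(1/p)$. ∎

**Theorem 5.** *For arbitrary constraints, the outcome $W$ lies in the $(12/5,\,6)$-restrained core.*

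*Proof.* Let $\rho=12/5$, and suppose that $S$ $(\rho,6)$-blocks $W$. We construct a random extendable set of size at most $K$ whose expected value of $\Phi$ exceeds $\Phi(R)$.

Let $h=k_S$. Since $h\ge6\rho$, we have $k\ge h\ge15$. Define
$$\gamma=\frac hk,\qquad\omega=\frac kK,\qquad j=\max\big(K-k+h,\ \lceil h/6\rceil\big),\qquad y=\frac jh,\qquad r=1-\frac jK .$$
Then $\gamma\le|S|/n$, $\ \omega\in[9/8,6/5]$, $\ y\in[1/6,1]$, $\ r\in[0,1)$, and $1-r=y\gamma\omega$.

*The random set.* Pad $R$ to size $K$ with fictitious items of zero utility. Let $R'$ be a uniformly random subset of size $K-j\le k-h$. Start with the real members of $R'$, and add members of $W\setminus R$ until there are $k-h$ candidates or none is left. Call the result $T$. In both cases $|W\setminus T|\le h$, so $T$ is a reply.

Let $X$ be the coalition's answer, and pad $Y=X\setminus T$ to size $h$. Let $Y'$ be a uniformly random $j$-element subset of $Y$. The real members of $R''=R'\cup Y'$ form an extendable set of size at most $K$.

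*The utilities.* Let $i\in S$ and $u=u_i(R)$. Since $u_i(T)\le u_i(R')+u_i(W)-u$, blocking implies
$$u_i(Y)\ge\rho(u+6)-u_i(R').$$
We apply Lemma 4(a) first to $Y'$ and then to $R'$. Writing $A=(1-y)r+y\rho$, we obtain
$$\begin{aligned}
\mathbb E\ln\big(1+u_i(R'')\big)&\ge\mathbb E\ln\big((1-y)\,u_i(R')+y\rho(u+6)\big)\\
&\ge\ln\big((1-y)ru+y\rho(u+6)-1\big)\ \ge\ \ln(1+u)+\ln A .
\end{aligned}$$
The last step uses $5y\rho\ge2$.

If $h=k$, then $S=N$ and $A=\rho/\omega>1$, which contradicts the choice of $R$. So assume $h<k$, and hence $r>0$. By Lemma 4(b), the expected change in the term of any voter outside $S$ is at least $\ln r$. Since $A\ge r$ and $|S|\ge\gamma n$,
$$\mathbb E\,\Phi(R'')-\Phi(R)\ \ge\ n\big(\gamma\ln A+(1-\gamma)\ln r\big).$$
It remains to prove that
$$\ln A\ >\ \frac{1-\gamma}{\gamma}\,\ln\frac1r . \tag{4}$$
In both cases below we use $\ln(1+a)\ge2a/(2+a)$ for $a\ge0$.

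*Case 1: $j=\lceil h/6\rceil$.* Let $z=6y/5$ and $g=7/6-\gamma$. As $h\ge15$, we have $y<7/30$ and $z<0.28$. Moreover, $1-r\le z\gamma$, and so $A\ge r+y(\rho-1)\ge1+zg$.

The left-hand side of (4) is at least $2zg/(2+zg)$. Since $\ln(1/r)\le(1-r)/r$, the right-hand side is at most $(1-\gamma)z/(1-z\gamma)$. The first quantity exceeds the second exactly when $zg(1+\gamma)<1/3$. This holds, because $g(1+\gamma)\le169/144$.

*Case 2: $j=K-k+h$.* Now $r=(1-\gamma)\omega$, and $A=1+y(\rho-\omega)$. Thus
$$\ln A\ \ge\ \frac{y}{1/(\rho-\omega)+y/2}.$$
Using $\ln(1/r)\le(1-r)/\sqrt r$, the right-hand side of (4) equals
$$y\cdot\frac{r\ln(1/r)}{1-r}\ \le\ y\sqrt r\ \le\ \frac{y}{1+(1-r)/2}.$$
It therefore suffices to show that $1/(\rho-\omega)+\big(y-(1-r)\big)/2<1$. We have
$$y-(1-r)=\omega-\frac{1-1/\omega}{\gamma}-\gamma\omega\ \le\ \omega-2\sqrt{\omega-1}.$$
The function $1/(\rho-\omega)+\omega/2-\sqrt{\omega-1}$ is convex on $[9/8,6/5]$. Its values at the endpoints are below $0.994$ and $0.987$, respectively. This proves (4), and contradicts the choice of $R$. ∎

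## 6 Conclusion

The spending caps of PropRank, with a sufficiently large scaling factor, yield optimal approximations of the restrained core. For downward-closed constraints, the resulting rule is the best polynomial-time rule for every bound $\gamma<1$ on the coalition size, unless P = NP. For small coalitions it is the best rule of any kind, with the factors $e/(e-1)$ and $2$. Keeping some seats in reserve also improves the factor $e$ when all coalitions may deviate.

We have not determined the optimal factor for coalitions of unrestricted size. It lies in $[2,\,12/5]$ for arbitrary constraints, and in $[e/(e-1),\,12/5]$ for downward-closed ones. We also do not know whether our factors can be reached with $\Delta=1$, or whether the factor $e$ is optimal for XOS utilities.
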